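\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The weights in mixed inequalities]{The weights in mixed inequalities for Schr\"odinger-Calder\'on-Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be a critical radius function. For an arbitrary pair of weights $(u,v)$ we determine, except for one critical value, the exponents $1<s\le\infty$ for which all Schr\"odinger-Calder\'on-Zygmund operators of $(s,\delta)$ type satisfy Sawyer's mixed inequality. The answer is given by a scale of geometric conditions, whose first member characterizes the inequality for the associated maximal operators.

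In particular, the inequality holds for all these operators and every $v\in A_\infty^\rho$ if and only if $u^{s'}\in A_1^\rho$. This removes the relation between $u$ and $v$ from a theorem of Berra, Pradolini and Quijano. We also find the largest class of weights $v$ for which that theorem is true for all $s$, and we give applications to singular integrals associated to $-\Delta+V$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

A classical problem in the theory of weights concerns weak type estimates in which a weight enters the level set. We say that an operator $\mathcal A$ satisfies the \emph{mixed inequality} for the pair $(u,v)$ if
\begin{equation}\label{eq: mixed}
uv\left(\left\{x\in\RR^d:\frac{|\mathcal A(fv)(x)|}{v(x)}>t\right\}\right)\le\frac Ct\int_{\RR^d}|f|uv
\end{equation}
for every $t>0$ and every $f$ such that $fv\in L_c^\infty$. The case $uv=1$ goes back to B. Muckenhoupt and R. Wheeden \cite{MW}. In 1985, E. Sawyer \cite{Sawyer} obtained \eqref{eq: mixed} for the Hardy-Littlewood maximal operator $M$ on the line and $u,v\in A_1$.

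D. Cruz-Uribe, J. M. Martell and C. P\'erez \cite{CMP} treated higher dimensions and Calder\'on-Zygmund operators, and also the pairs with $u\in A_1$ and $v\in A_\infty(u)$. Their conjecture that $u\in A_1$ and $v\in A_\infty$ suffice was proved by K. Li, S. Ombrosi and C. P\'erez \cite{LOP}. Even this condition is not necessary: for $M$ and $u=1$, the weight $v=|x|^{-\beta}$ is admissible when $\beta>d$, although not when $\beta=d$ (see \cite{AM} and \cite{OP}). Kernels of H\"ormander type are considered in \cite{IR}, and sufficient conditions involving a third weight are given in \cite{ABP}.

This paper deals with operators associated to a \emph{critical radius function}, that is, a function $\rho:\RR^d\to(0,\infty)$ such that, for some $C_0,N_0\ge1$ and all $x,y$,
\begin{equation}\label{eq: rho}
C_0^{-1}\rho(x)\left(1+\frac{|x-y|}{\rho(x)}\right)^{-N_0}\le\rho(y)\le C_0\,\rho(x)\left(1+\frac{|x-y|}{\rho(x)}\right)^{\frac{N_0}{N_0+1}}.
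\end{equation}
Cubes are half-open, with sides parallel to the axes. The cube $Q=Q(x_Q,r_Q)$ has center $x_Q$ and radius $r_Q=\sqrt d\,\ell(Q)/2$, and $\mathscr D(Q)$ is the family of its dyadic subcubes. We write
\[
\psi(Q)=1+\frac{r_Q}{\rho(x_Q)},\qquad \av{f}_{q,Q}=|Q|^{-1/q}\|f\|_{L^q(Q)},\qquad \av f_Q=\av f_{1,Q}.
\]
The maximal operators of this setting are $M^{\rho,\sigma}f(x)=\sup_{Q\ni x}\psi(Q)^{-\sigma}\av f_Q$, for $\sigma\ge0$.

Let $1<s\le\infty$ and $0<\delta\le1$. A linear operator $T$ is a \emph{Schr\"odinger-Calder\'on-Zygmund operator (SCZO) of $(s,\delta)$ type} if the following conditions hold.
\begin{enumerate}[\rm(I)]
\item $T$ is bounded on $L^p$ for $1<p<s$.
\item There is a kernel $K$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for $f\in L_c^\infty$ and almost every $x\notin\operatorname{supp}f$.
\item If $s<\infty$, then for every $N>0$
\begin{equation}\label{eq: size}
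\Big(\int_{R<|x-x_0|<2R}|K(x,y)|^s\,dx\Big)^{1/s}\le C_NR^{-d/s'}\Big(1+\frac R{\rho(x_0)}\Big)^{-N}
\end{equation}
when $|y-x_0|<R/2$, and
\begin{equation}\label{eq: smooth}
\Big(\int_{R<|x-y_0|<2R}|K(x,y)-K(x,y_0)|^s\,dx\Big)^{1/s}\le CR^{-d/s'}\Big(\frac rR\Big)^{\delta}
\end{equation}
when $|y-y_0|<r\le\rho(y_0)$ and $r<R/2$. If $s=\infty$, then for every $N>0$
\begin{equation}\label{eq: pointwise}
\begin{split}
|K(x,y)|&\le \frac{C_N}{|x-y|^{d}}\Big(1+\frac{|x-y|}{\rho(x)}\Big)^{-N}\quad\text{if }x\ne y,\\
|K(x,y)-K(x,y_0)|&\le C\frac{|y-y_0|^\delta}{|x-y|^{d+\delta}}\quad\text{if }|x-y|>2|y-y_0|.
\end{split}
\end{equation}
\end{enumerate}
These are the classes studied by F. Berra, G. Pradolini and P. Quijano in \cite{BPQ}. For $s=\infty$ those authors list the weak $(1,1)$ type in the definition and use the $L^p$ bounds in the proof. We put the latter in the definition; the former then follows.

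The mixed inequality is proved in \cite{BPQ} for $M^{\rho,\sigma}$, with $\sigma$ large, and for SCZOs of $(\infty,\delta)$ type, when $u\in A_1^\rho$ and $v\in A_\infty^\rho(u)$. For $s<\infty$ the hypothesis there is
\begin{equation}\label{eq: old}
u^{s'}\in A_1^\rho\quad\text{and}\quad v\in A_\infty^\rho(u^\beta)\ \text{ for some }\beta>s'
\end{equation}
(see \S~\ref{sec: prelim} for these classes). In each case the proof uses that $v\in A_\infty^\rho(u)$, which forces both $v$ and $uv$ to be in $A_\infty^\rho$ (see \cite[Lemma 2.1]{BPR}). The same authors later reached all $v\in A_\infty^\rho$ for $M^{\rho,\sigma}$ and for $s=\infty$ in \cite{BPQ2}. That article does not cover $s<\infty$, which is the case of most operators associated to $-\Delta+V$, and \eqref{eq: old} is still assumed in the subsequent work \cite{BPR}.

Our aim is to describe the admissible pairs with no a priori assumption. From now on a \emph{weight} is any measurable function that is positive and finite almost everywhere. It need not be locally integrable. Infima of functions are essential infima.

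Let $\TT\subseteq\mathscr D(Q_0)$ be a finite family containing $Q_0$. The \emph{children} of $Q\in\TT$ are the maximal cubes of $\TT$ strictly contained in $Q$, and a cube without children is a \emph{leaf}. We call $\TT$, together with positive numbers $\{\lambda_Q\}_{Q\in\TT}$, a \emph{cascade with root $Q_0$} if every $Q\in\TT$ that is not a leaf satisfies
\begin{equation}\label{eq: cascade}
\sum_{P\text{ child of }Q}\lambda_P|P|=\lambda_Q|Q|\qquad\text{and}\qquad\lambda_P\ge4\lambda_Q\ \text{ for each child $P$ of }Q.
\end{equation}
Thus a cascade describes a fixed mass that concentrates on smaller and smaller cubes, with density $\lambda_Q$ on $Q$. The part of $Q$ where $v$ matches this density is
\[
Z_Q=\{x\in Q:\lambda_Q\le v(x)<4\lambda_Q\}.
\]
For $1\le q<\infty$ and $\theta\ge0$, we say that $(u,v)\in\W_q^{\rho,\theta}$ if there is a constant $C$ such that \emph{every cascade has at least one leaf $L$} with
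\begin{equation}\label{eq: W}
\sum_{Q\in\TT,\ Q\supseteq L}\Big(\frac1{|Q|}\int_{Z_Q}u^q\Big)^{1/q}\le C\,\psi(Q_0)^\theta\,\inf_Lu,
\end{equation}
where $Q_0$ is the root. The classes $\W_q^\rho=\bigcup_{\theta\ge0}\W_q^{\rho,\theta}$ decrease as $q$ grows. When $v=1$ the sum has at most one nonzero term, and the condition says that $u^q\in A_1^\rho$.

The first class of this scale corresponds to the maximal operators.

\begin{thm}\label{thm: M}
Let $u$ and $v$ be weights. There exists $\sigma\ge0$ such that $M^{\rho,\sigma}$ satisfies the mixed inequality for $(u,v)$ if and only if $(u,v)\in\W_1^\rho$.
\end{thm}

Our main result shows that the rest of the scale governs the singular integrals.

\begin{thm}\label{thm: T}
Let $u$ and $v$ be weights and $1<s\le\infty$.
\begin{enumerate}[\rm(a)]
\item If $(u,v)\in\W_q^\rho$ for some $q>s'$, then every SCZO of $(s,\delta)$ type, $0<\delta\le1$, satisfies the mixed inequality for $(u,v)$.
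\item If every SCZO of $(s,1)$ type satisfies the mixed inequality for $(u,v)$, then $(u,v)\in\W_q^\rho$ for $q=1$ and for every $1<q<s'$.
\end{enumerate}
Consequently, given $1\le s_0<\infty$, the mixed inequality for $(u,v)$ holds for all SCZOs of $(s,\delta)$ type with $s>s_0$ if and only if $(u,v)\in\W_q^\rho$ for all $1\le q<s_0'$.
\end{thm}

The freedom to choose the leaf makes \eqref{eq: W} easy to verify. Let
\[
\mathcal V^\rho=\{v:(1,v)\in\W_q^\rho\text{ for every }1\le q<\infty\}.
\]
A short argument (Proposition~\ref{prop: examples}) shows that $\mathcal V^\rho$ contains $A_\infty^\rho$, the larger class $A_\infty^{\rho,\mathrm{loc}}$, and weights that are not locally integrable. This leads to the following form of the theorems in \cite{BPQ}, in which neither hypothesis can be weakened.

\begin{thm}\label{thm: classes}
Let $1<s\le\infty$ and $0<\delta\le1$.
\begin{enumerate}[\rm(a)]
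\item If $u^{s'}\in A_1^\rho$ and $v\in\mathcal V^\rho$, in particular if $v\in A_\infty^\rho$, then every SCZO of $(s,\delta)$ type satisfies the mixed inequality for $(u,v)$.
\item If $u$ is a weight such that the conclusion of {\rm(a)} holds for every $v\in A_1^\rho$, then $u^{s'}\in A_1^\rho$.
\item If $v\notin\mathcal V^\rho$, then for some $s_1>1$ there is a SCZO of $(s_1,1)$ type that does not satisfy the mixed inequality for $(1,v)$.
\end{enumerate}
\end{thm}

For each pair, Theorem~\ref{thm: T} leaves at most one value of $s$ undecided, and we do not give a characterization at that value. The natural candidate would be $\W_{s'}^\rho$. Our last main result shows that it is wrong for every $s$, so that neither inequality between $q$ and $s'$ in Theorem~\ref{thm: T} can be relaxed.

\begin{thm}\label{thm: endpoint}
Let $\rho$ be any critical radius function.
\begin{enumerate}[\rm(a)]
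\item For every $1<s\le\infty$ there exist a pair $(1,v)\in\W_{s'}^\rho$ and a SCZO of $(s,1)$ type that does not satisfy the mixed inequality for this pair.
\item For every $1<s<\infty$ the pair $(|x|^{-d/s'},1)$ is not in $\W_{s'}^\rho$, but every SCZO of $(s,\delta)$ type satisfies the mixed inequality for it.
\end{enumerate}
\end{thm}

\begin{rem}
Theorems~\ref{thm: M} and~\ref{thm: T} hold, with the same proofs, if $u$ is replaced by a third weight on the right-hand sides of \eqref{eq: mixed} and \eqref{eq: W}. Also, by truncation and Fatou's lemma, \eqref{eq: mixed} extends to all $f$ with $fv\in L^p$ for some $1<p<s$ in the case of a SCZO, and to all measurable $f$ in the case of $M^{\rho,\sigma}$.
\end{rem}

The plan of the paper is the following. In \S~\ref{sec: prelim} we study the classes $\W_q^\rho$ and prove a local domination for SCZOs. The four theorems above are proved in \S~\ref{sec: proofs}, and in \S~\ref{sec: application} we apply them to operators associated to $-\Delta+V$.

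\section{Preliminaries and auxiliary results}\label{sec: prelim}

Renaming $fv/t$ as $f$, the mixed inequality becomes
\begin{equation}\label{eq: mixed2}
uv(\{|\mathcal Af|>v\})\le C\int|f|u,\qquad f\in L_c^\infty,
\end{equation}
and we shall work with this form.

We recall the classes introduced in \cite{BHS}. A weight $w$ is in $A_1^\rho$, respectively in $A_p^\rho$ with $1<p<\infty$, if there are $C$ and $\theta$ such that
\[
\av w_Q\le C\psi(Q)^\theta\inf_Qw,\qquad\text{respectively}\qquad\av w_Q\av{w^{1-p'}}_Q^{p-1}\le C\psi(Q)^\theta,
\]
for all cubes $Q$. The union of these classes is $A_\infty^\rho$. Taking the averages with respect to $u\,dx$ gives $A_\infty^\rho(u)$. Asking for the conditions only on \emph{subcritical} cubes, those with $r_Q\le\rho(x_Q)$, gives $A_\infty^{\rho,\mathrm{loc}}$. By the reverse H\"older inequality of \cite{BHS}, if $w\in A_1^\rho$ then $w^{1+\varepsilon}\in A_1^\rho$ for some $\varepsilon>0$ (see also \cite[\S~2]{BPQ}).

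The first inequality in \eqref{eq: rho} gives, for $A\ge1$,
\begin{equation}\label{eq: psi}
1+\frac r{\rho(y)}\le C_A\,\psi(Q)^{N_0+1}\qquad\text{if }y\in AQ\text{ and }0<r\le Ar_Q.
\end{equation}
In particular $\psi(P)\le C_A\psi(Q)^{N_0+1}$ for every cube $P\subseteq AQ$.

\begin{rem}\label{rem: infinity}
A SCZO of $(\infty,\delta)$ type is of $(s,\delta)$ type for every $1<s<\infty$. Indeed, \eqref{eq: size} follows from the first estimate in \eqref{eq: pointwise} and from \eqref{eq: psi}, applied to the cube $Q(x,|x-y|)$ and the point $x_0$. The second estimate, with $y$ and $y_0$ interchanged, gives \eqref{eq: smooth}.
\end{rem}

We note some consequences of \eqref{eq: cascade}. The sets $Z_Q$, $Q\in\TT$, are pairwise disjoint. The children of $Q$ cover at most a quarter of $Q$. Moreover $\lambda_Q|Q|=\sum_{L\subseteq Q}\lambda_L|L|$, where $L$ runs over the leaves, so that for any numbers $e_Q\ge0$
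\begin{equation}\label{eq: fubini}
\sum_{Q\in\TT}\lambda_Q|Q|\,e_Q=\sum_L\lambda_L|L|\sum_{Q\supseteq L}e_Q.
\end{equation}
The cubes of $\TT$ containing a given leaf form a \emph{branch}. The mass $\lambda_Q|Q|$ does not increase as we go down a branch. Finally, a single cube with any positive number is a cascade.

\begin{prop}\label{prop: examples}
The class $\mathcal V^\rho$ contains
\begin{enumerate}[\rm(a)]
\item every $v\in A_\infty^{\rho,\mathrm{loc}}$;
\item the weights $v=\operatorname{dist}(\cdot,F)^{-\beta}$, where $\beta>d$ and $F$ is a proper affine subspace of $\RR^d$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $q$ and a cascade with root $Q_0$, and put $\varepsilon_Q=|Z_Q|/|Q|\le1$. We need a branch on which $\sum\varepsilon_Q^{1/q}$ is under control.

(a) By H\"older's inequality there are $p$ and $B$ such that $(|E|/|Q|)^p\le Bv(E)/v(Q)$ for every subcritical $Q$ and every $E\subseteq Q$. A cube of the $n$-th generation has radius at most $2^{-n}r_{Q_0}$. By \eqref{eq: psi}, it is subcritical if $n\ge n_0$, for some $n_0\le C\psi(Q_0)$.

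Let $z_Q=\av v_Q/\lambda_Q$, and form a branch by always passing to a child with the smallest $z$. If $Q$ is subcritical, the inequality above, applied to the part of $Q$ not covered by its children $P$, gives $\sum_Pv(P)\le\eta\,v(Q)$ with $\eta=1-B^{-1}(3/4)^p<1$. Hence
\[
\min_Pz_P\le\frac{\sum_Pv(P)}{\sum_P\lambda_P|P|}\le\eta z_Q.
\]
For such $Q$ we also have $\varepsilon_Q\le z_Q$ and $\varepsilon_Q^p\le Bv(Z_Q)/v(Q)\le4B/z_Q$. Since $z_Q$ decreases geometrically from generation $n_0$ on, the sum over this branch is at most $n_0+C\le C\psi(Q_0)$.

(b) Here any branch works. Let $t_Q=\lambda_Q^{-1/\beta}$ and $z_Q=t_Q/r_Q$. The set $Z_Q$ lies within distance $t_Q$ of a hyperplane, so $\varepsilon_Q\le Cz_Q$. The mass $\lambda_Q|Q|=c_d\,t_Q^{d-\beta}z_Q^{-d}$ does not increase, and therefore $z_P^d\ge4^{1-d/\beta}z_Q^d$ if $P$ is a child of $Q$. Thus, for any fixed $z_0$, the cubes with $z_Q\le z_0$ contribute a bounded amount. Choose $z_0$ by $2/z_0=4^{-1/\beta}-16^{-1/\beta}$. If $z_Q>z_0$ and $Z_Q\ne\emptyset$, then $\operatorname{dist}(\cdot,F)>16^{-1/\beta}t_Q$ on $Q$, that is, $v<16\lambda_Q$ on $Q$. Then $Z_P=\emptyset$ for all $P$ two or more generations below $Q$. So the remaining cubes contribute at most $2$.
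\end{proof}

Let $f$ be bounded and let $S$ be a cube. The family $\PP(f,S)$ of \emph{principal cubes} is empty if $f=0$ almost everywhere on $S$. Otherwise it is the smallest family that contains $S$ and, with each $Q$, the maximal cubes $P\in\mathscr D(Q)$ such that $\av f_P>8\av f_Q$. It has finitely many generations and satisfies:
\begin{enumerate}[(P1)]
\item if $P\subsetneq Q$ are principal, then $\av f_P>8\av f_Q$;
\item if $P$ is the smallest principal cube containing $Q\in\mathscr D(S)$, then $\av f_Q\le8\av f_P$.
\end{enumerate}
For a principal cube $P$ and $l\in\mathbb Z$ we set
\[
W_{P,l}=\{x\in P:2^l\av f_P\le v(x)<2^{l+1}\av f_P\}.
\]
By (P1), these sets are pairwise disjoint for each fixed $l$.

The next proposition is the step in which information about a single leaf becomes an integral estimate. Its proof adapts the well-known argument showing that every graph has a subgraph whose minimum degree is at least half the average degree of the graph (see \cite[\S~1.2]{Diestel}).

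\begin{prop}\label{prop: key}
Let $(u,v)\in\W_q^{\rho,\theta}$. There is a constant $C$ such that, for every cube $S$, every bounded $f$ and every $l\in\mathbb Z$,
\[
\sum_{P\in\PP(f,S)}|P|\av f_P\av{u\X_{W_{P,l}}}_{q,P}\le C\psi(S)^{(N_0+1)\theta}\int_S|f|u.
\]
\end{prop}

\begin{proof}
By \eqref{eq: psi}, every cascade with root in $\mathscr D(S)$ has a leaf $L$ for which the left-hand side of \eqref{eq: W} is at most $B\inf_Lu$, where $B=C\psi(S)^{(N_0+1)\theta}$. Put $m(E)=\int_E|f|$ and $e_Q=\av{u\X_{W_{Q,l}}}_{q,Q}$. Cascades with one cube show that $e_Q<\infty$. It suffices to prove, for each finite family $\mathcal F\subseteq\PP(f,S)$, that
\begin{equation}\label{eq: key}
\sum_{Q\in\mathcal F}e_Q\,m(Q)\le2B\int_S|f|u.
\end{equation}

We first place the mass on small cubes, which will serve as leaves. For $Q\in\mathcal F$ let $F_Q$ be what remains of $Q$ after removing the cubes of $\mathcal F$ strictly contained in it. This set is a finite union of cubes of $\mathscr D(S)$ of any sufficiently small size. So, when $m(F_Q)>0$, we can choose a dyadic cube $L=L_Q\subseteq F_Q$ such that
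\[
\inf_Lu=\inf_{F_Q}u\qquad\text{and}\qquad m_L:=m(F_Q)\ge4\av f_Q|L|.
\]
Let $\Lambda$ be the family of these pairwise disjoint cubes. Observe that $L_Q\subsetneq Q$, that $L_Q$ meets $P\in\mathcal F$ exactly when $Q\subseteq P$, and that $\sum_{L\in\Lambda}m_L\inf_Lu\le\int_S|f|u$.

For $\GG\subseteq\Lambda$ define $m_\GG(Q)=\sum_{L\in\GG,\,L\subseteq Q}m_L$ and
\[
\Phi(\GG)=\sum_{Q\in\mathcal F}e_Q\big(2m_\GG(Q)-m(Q)\big)^+-2B\sum_{L\in\GG}m_L\inf_Lu.
\]
Since $m_\Lambda(Q)=m(Q)$ for $Q\in\mathcal F$, \eqref{eq: key} follows if $\Phi(\Lambda)\le0$. Suppose the contrary, and let $\GG$ be minimal with $\Phi(\GG)>0$. It is nonempty because $\Phi(\emptyset)=0$. Let
\[
\mathcal H=\{Q\in\mathcal F:m_\GG(Q)>m(Q)/2\}.
\]
By minimality, every $L\in\GG$ satisfies
\begin{equation}\label{eq: allleaves}
0<\Phi(\GG)-\Phi(\GG\setminus\{L\})\le2m_L\Big(\sum_{Q\in\mathcal H,\ Q\supseteq L}e_Q-B\inf_Lu\Big).
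\end{equation}
In particular $\mathcal H\ne\emptyset$. Take a maximal cube $Q_0$ of $\mathcal H$, let $\TT$ consist of the cubes of $\mathcal H\cup\GG$ contained in $Q_0$, and set $\lambda_Q=2^lm_\GG(Q)/|Q|$.

We claim that $\TT$ is a cascade. Its leaves are the cubes of $\GG$ in $Q_0$, so the masses add up as in \eqref{eq: cascade}. For $Q\in\mathcal H\cap\TT$ we have
\begin{equation}\label{eq: lambda}
2^{l-1}\av f_Q<\lambda_Q\le2^l\av f_Q.
\end{equation}
If a child $P$ of $Q$ is in $\mathcal H$, then $\lambda_P\ge4\lambda_Q$ by \eqref{eq: lambda} and (P1). Otherwise $P=L_{Q'}$ with $Q'\subseteq Q$, and $\lambda_P\ge2^{l+2}\av f_{Q'}\ge4\lambda_Q$. This proves the claim.

Finally, \eqref{eq: lambda} gives $W_{Q,l}\subseteq Z_Q$ for $Q\in\mathcal H\cap\TT$. By \eqref{eq: allleaves}, the left-hand side of \eqref{eq: W} exceeds $B\inf_Lu$ at every leaf $L$ of $\TT$, which is a contradiction.
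\end{proof}

\begin{cor}\label{cor: Omega}
Let $(u,v)\in\W_1^{\rho,\theta}$ and $\Omega(f,S)=\bigcup_{P\in\PP(f,S)}\{x\in P:v(x)<8\av f_P\}$. Then
\[
uv(\Omega(f,S))\le C\psi(S)^{(N_0+1)\theta}\int_S|f|u.
\]
\end{cor}

\begin{proof}
Up to a null set, $\Omega(f,S)$ is the union of the sets $W_{P,l}$ with $l\le2$. Since $uv(W_{P,l})\le2^{l+1}|P|\av f_P\av{u\X_{W_{P,l}}}_P$, it is enough to apply Proposition~\ref{prop: key} and sum over $l\le2$.
\end{proof}

Above the critical scale we shall only need cascades with one cube.

\begin{lem}\label{lem: onecube}
Let $(u,v)\in\W_q^{\rho,\theta}$, and assume that $q>s'$ or $s=\infty$. For every cube $Q$ and every $h\in L^s(Q)$,
\[
uv(\{x\in Q:|h(x)|>v(x)\})\le C\psi(Q)^\theta|Q|^{1/s'}\|h\|_{L^s(Q)}\inf_Qu.
\]
\end{lem}

\begin{proof}
We may assume that $\mu=\av h_{s,Q}>0$. Let $E_l$ be the part of the level set where $4^l\mu\le v<4^{l+1}\mu$. H\"older's inequality and \eqref{eq: W}, for the cascade $\{Q\}$ with $\lambda_Q=4^l\mu$, give
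\[
uv(E_l)\le4^{l+1}\mu\,u(E_l)\le C4^l\mu|Q|\Big(\frac{|E_l|}{|Q|}\Big)^{1-1/q}\psi(Q)^\theta\inf_Qu.
\]
The terms with $l<0$ are summable. For $l\ge0$, the set $E_l$ is null if $s=\infty$. If $s<\infty$ then $|E_l|\le4^{-ls}|Q|$, and these terms are summable because $s(1-1/q)>1$.
\end{proof}

\begin{lem}\label{lem: grids}
Given a cube $S$, there are at most $4^d$ cubes $S_i\subseteq13S$ with the following property. For every cube $Q$ that meets $S$ there exist $i$ and $Q'\in\mathscr D(S_i)$ such that $Q\cap S\subseteq Q'$ and $\ell(Q')\le6\ell(Q)$.
\end{lem}

\begin{proof}
There are $2^d$ dyadic grids such that every cube is contained in a cube of one of them with at most six times its side length (see \cite[proof of Theorem 1.10]{HP}). Let $2^k\le6\ell(S)<2^{k+1}$, and let the $S_i$ be the cubes of side $2^k$ in these grids that meet $S$. To obtain $Q'$, apply the covering property to the smaller of $Q$ and $S$.
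\end{proof}

We end this section with a local sparse bound. Estimates of this kind are well known for related classes of operators (see \cite{CCDO} and \cite{Li}), and the linear loss in the dilation parameter in the proof is in the spirit of \cite{Lerner}. We give the details because we need the cubes to be exactly the principal cubes of $f$. In the sequel $\kappa=8\sqrt d$, so that for $j\ge1$
\begin{equation}\label{eq: ring}
2^j\kappa Q\setminus2^{j-1}\kappa Q\subseteq\{x:2^{j+2}r_Q\le|x-x_Q|\le2^j\kappa\,r_Q\}.
\end{equation}

\begin{prop}\label{prop: domination}
Let $T$ be a SCZO of $(s,\delta)$ type with $s<\infty$, and let $s'<p<\infty$. Let $S$ be a cube with $\psi(S)\le1+\kappa$, and let $S_i$ be as in Lemma~\ref{lem: grids}. If $f$ and $g\ge0$ are bounded and vanish outside $S$, then
\[
\int|Tf|\,g\le C\sum_i\sum_{P\in\PP(f,S_i)}|P|\av f_P\av g_{p,P},
\]
with $C$ independent of $S$, $f$ and $g$.
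\end{prop}

\begin{proof}
We may assume that $f$ is not zero almost everywhere. Write $f_Q=|Q|^{-1}\int_Qf$. For $Q\in\PP(f,S)$, with maximal principal proper subcubes $P$, let
\[
b_Q=f\X_{Q\setminus\bigcup P}+\sum_Pf_P\X_P-f_Q\X_Q.
\]
Then $\int b_Q=0$, $|b_Q|\le C\av f_Q\X_Q$, and $f=f_S\X_S+\sum_Qb_Q$ in $L^{p'}$. Note that $1<p'<s$. We claim that
\begin{equation}\label{eq: molecule}
\int|Tb_Q|\,g\le C|Q|\av f_Q\sum_{j\ge0}2^{-j\delta}\av g_{p,2^j\kappa Q}.
\end{equation}
By (I), $\|Tb_Q\|_{p'}\le C\av f_Q|Q|^{1/p'}$, which takes care of the integral over $\kappa Q$. If $2r_Q>\rho(x_Q)$, then $r_S\le Cr_Q$ by \eqref{eq: psi}. In that case $S\subseteq2^{j_0}\kappa Q$ for a fixed $j_0$, and the same bound gives all of \eqref{eq: molecule}. If $2r_Q\le\rho(x_Q)$, we use the cancellation of $b_Q$, \eqref{eq: ring}, and \eqref{eq: smooth} with $y_0=x_Q$ and $r=2r_Q$. For $j\ge1$ we get
\[
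\|Tb_Q\|_{L^s(2^j\kappa Q\setminus2^{j-1}\kappa Q)}\le C2^{-j\delta}|2^j\kappa Q|^{-1/s'}\|b_Q\|_1,
\]
and \eqref{eq: molecule} follows from H\"older's inequality. By (I), the function $f_S\X_S$ satisfies the same estimate as $b_S$.

Now fix $j\ge0$. For each $Q\in\PP(f,S)$, Lemma~\ref{lem: grids} provides an index $i(Q)$ and a cube $Q^*\in\mathscr D(S_{i(Q)})$ such that $S\cap2^j\kappa Q\subseteq Q^*$ and $|Q^*|\le6^d|2^j\kappa Q|$. Hence
\[
Q\subseteq Q^*,\qquad\av g_{p,2^j\kappa Q}\le C\av g_{p,Q^*},\qquad\av f_Q\le C2^{jd}\av f_{Q^*}.
\]
Fix also $i$ and $P\in\PP(f,S_i)$. Let $\GG$ be the family of those $Q$ with $i(Q)=i$ for which $P$ is the smallest cube of $\PP(f,S_i)$ containing $Q^*$. Since $\sum_j(j+1)2^{-j\delta}<\infty$, it only remains to prove that
\begin{equation}\label{eq: corona}
\sum_{Q\in\GG}|Q|\av f_Q\av g_{p,Q^*}\le C(j+1)|P|\av f_P\av g_{p,P}.
\end{equation}

Let $R$ be one of the cubes $Q^*$ with $Q\in\GG$. By (P2), $\av f_R\le8\av f_P$. For $k\in\mathbb Z$, consider the cubes $Q\in\GG$ contained in $R$ with $8^k<\av f_Q/\av f_P\le8^{k+1}$. They are pairwise disjoint by (P1), so the sum of $|Q|\av f_Q$ over them is at most
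\[
\min\Big\{8^{k+1}\av f_P|R|,\ \int_R|f|\Big\}\le8\min\{8^k,1\}\av f_P|R|.
\]
Only values $k\le C(j+1)$ occur, because $\av f_Q\le C2^{jd}\av f_P$ on $\GG$. Therefore
\[
\sum_{Q\in\GG,\ Q\subseteq R}|Q|\av f_Q\le C(j+1)\av f_P|R|.
\]
Given $\mu>0$, we apply this to the maximal cubes among the $Q^*$ with $Q\in\GG$ and $\av g_{p,Q^*}>\mu$. They are disjoint subcubes of $P$, so
\[
\sum_{Q\in\GG,\ \av g_{p,Q^*}>\mu}|Q|\av f_Q\le C(j+1)|P|\av f_P\min\big\{1,\mu^{-p}\av g_{p,P}^p\big\}.
\]
Integrating over $\mu\in(0,\infty)$ we obtain \eqref{eq: corona}.
\end{proof}

\section{Proof of the main results}\label{sec: proofs}

We start with three lemmas, one for sufficiency and two for necessity. As in \cite{BPQ}, we localize by means of the covering of \cite{DZ}, in its version for cubes stated in \cite[\S~3]{BPQ}: there are cubes $Q_j=Q(x_j,\rho(x_j))$, $j\in\mathbb N$, that cover $\RR^d$, and constants $C$ and $N_1$ such that $\sum_j\X_{AQ_j}\le CA^{N_1}$ for all $A\ge1$. We write
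\[
D_{j,0}=\kappa Q_j,\qquad D_{j,k}=2^k\kappa Q_j\setminus2^{k-1}\kappa Q_j\quad(k\ge1).
\]

\begin{lem}\label{lem: localization}
Let $(u,v)\in\W_q^{\rho,\theta}$, and assume that $q>s'$ or $s=\infty$. Let $\mathcal A$ be $M^{\rho,\sigma}$ or a SCZO. Suppose that there are $C$ and $N>N_1+\theta+1$ such that, for every $j$ and every bounded $f$ vanishing outside $Q_j$,
\begin{align}
uv(\{x\in\kappa Q_j:|\mathcal Af(x)|>v(x)\})&\le C\int|f|u,\label{eq: local}\\
|2^k\kappa Q_j|^{1/s'}\|\mathcal Af\|_{L^s(D_{j,k})}&\le C2^{-kN}\|f\|_1,\qquad k\ge1.\label{eq: global}
\end{align}
Then $\mathcal A$ satisfies the mixed inequality for $(u,v)$.
\end{lem}

\begin{proof}
Split $f\in L_c^\infty$ as $\sum_jf_j$, where the $f_j$ live on disjoint subsets of the cubes $Q_j$. Then $|\mathcal Af|\le\sum_k\sum_j\X_{D_{j,k}}|\mathcal Af_j|$ almost everywhere, and $\sum_j\X_{D_{j,k}}\le C_12^{kN_1}$. Let $c_k=2^{k+1}C_12^{kN_1}$. Up to a null set,
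\[
\{|\mathcal Af|>v\}\subseteq\bigcup_{j,k}\{x\in D_{j,k}:c_k|\mathcal Af_j(x)|>v(x)\}.
\]
For $k=0$ we apply \eqref{eq: local}. For $k\ge1$ we apply Lemma~\ref{lem: onecube} on the cube $2^k\kappa Q_j$, for which $\psi=1+2^k\kappa$, together with \eqref{eq: global}. Since $\|f_j\|_1\inf_{2^k\kappa Q_j}u\le\int|f_j|u$, we arrive at
\[
uv(\{|\mathcal Af|>v\})\le C\sum_{k\ge0}2^{k(N_1+1+\theta-N)}\sum_j\int|f_j|u\le C\int|f|u.\qedhere
\]
\end{proof}

We turn to necessity. Given a cascade $\TT$, let
\[
m_u(\TT)=\sum_{L\text{ leaf}}\lambda_L|L|\inf_Lu.
\]
For $\eta>0$, the sets $G_L=\{x\in L:u(x)<\inf_Lu+\eta\}$ have positive measure. The function $f_\eta=\sum_L\lambda_L|L|\,|G_L|^{-1}\X_{G_L}$ belongs to $L_c^\infty$ and satisfies
\begin{equation}\label{eq: testfunction}
\av{f_\eta}_Q=\lambda_Q\quad(Q\in\TT),\qquad\lim_{\eta\to0}\int f_\eta u=m_u(\TT).
\end{equation}
We say that nonnegative functions $\{a_Q\}_{Q\in\TT}$ are \emph{$s$-admissible} if the sets $\{a_Q>0\}$ are pairwise disjoint, $a_Q$ vanishes outside $Q$, and $\av{a_Q}_{s,Q}\le1$. For $s=\infty$ we understand that $a_Q\le1$ everywhere.

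\begin{lem}\label{lem: model}
Let $1<s\le\infty$, and assume that every SCZO of $(s,1)$ type satisfies the mixed inequality for $(u,v)$. Then there exist $C$ and $\theta$ such that
\begin{equation}\label{eq: test}
uv\Big(\Big\{t\sum_{Q\in\TT}\lambda_Qa_Q>v\Big\}\Big)\le C\,t\,\psi(Q_0)^\theta\,m_u(\TT)
\end{equation}
for every cascade $\TT$ with root $Q_0$, all $s$-admissible functions $a_Q$, and every $t>0$.
\end{lem}

\begin{proof}
Let $\phi_Q=(1-2\operatorname{dist}(\cdot,Q)/\ell(Q))^+$, so that $\X_Q\le\phi_Q\le\X_{2Q}$ and $\phi_Q$ has Lipschitz constant $2/\ell(Q)$. Consider the integral operator $U$ with kernel
\[
K(x,y)=\sum_{Q\in\TT}\frac{a_Q(x)\phi_Q(y)}{|Q|}.
\]
We claim that $U$ is a SCZO of $(s,1)$ type with $C_N\le C(N)\psi(Q_0)^{(N_0+1)N}$, where $C(N)$ and all the other constants are independent of $\TT$ and of the functions $a_Q$.

Let $F_Q$ be $Q$ minus its children. These sets are disjoint and $|F_Q|\ge3|Q|/4$. For $1<p<s$ we have $\av{a_Q}_{p,Q}\le1$, and therefore
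\[
\|Uf\|_p^p\le C\sum_Q|Q|\av f_{2Q}^p\le C\sum_Q\int_{F_Q}(Mf)^p\le C\|f\|_p^p.
\]
Suppose that $s<\infty$. A cube $Q$ contributes to \eqref{eq: size} only if it meets the annulus and $y\in2Q$. It contributes to \eqref{eq: smooth} only if it meets the annulus and $2Q$ contains $y$ or $y_0$. In both cases $\ell(Q)\ge cR$, and there are at most $2\cdot3^d$ such cubes of each size. So the $s$-th powers of the left-hand sides are respectively bounded by
\[
\sum_Q|Q|^{1-s}\le CR^{d(1-s)}\qquad\text{and}\qquad\sum_Q\Big(\frac{2r}{\ell(Q)}\Big)^s|Q|^{1-s}\le C\Big(\frac rR\Big)^sR^{d(1-s)}.
\]
Moreover, if the integral in \eqref{eq: size} is not zero, then $R\le Cr_{Q_0}$ and $x_0\in CQ_0$. Thus $1+R/\rho(x_0)\le C\psi(Q_0)^{N_0+1}$ by \eqref{eq: psi}, which gives the bound for $C_N$. If $s=\infty$, for each $x$ at most one cube is present, and it contributes to \eqref{eq: pointwise} only if $x\in Q$ and $\ell(Q)\ge c|x-y|$. Both estimates follow in the same way, and the claim is proved.

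Assume now that the lemma is false. For each $n$ there are then a cascade $\TT_n$, admissible functions and $t_n>0$ for which \eqref{eq: test} fails with $C=4^n$ and $\theta=n$. Let $U_n$ be the corresponding operator, let $\psi_n$ be the value of $\psi$ at the root, and define
\[
T=\sum_{n\ge1}2^{-n}\psi_n^{-n}U_n.
\]
Since $\psi_n\ge1$, the series $\sum_n2^{-n}\psi_n^{(N_0+1)N-n}$ converges for each $N$. By the claim, $T$ is a SCZO of $(s,1)$ type, so it satisfies \eqref{eq: mixed2} with some constant $C_T$. All the kernels are nonnegative. Hence, if $f_\eta$ is the function in \eqref{eq: testfunction} for $\TT_n$,
\[
T(2^n\psi_n^nt_nf_\eta)\ge t_nU_nf_\eta\ge t_n\sum_{Q\in\TT_n}\lambda_Qa_Q.
\]
Letting $\eta\to0$, the left-hand side of \eqref{eq: test} is at most $C_T2^n\psi_n^nt_nm_u(\TT_n)$. This is a contradiction as soon as $2^n\ge C_T$.
\end{proof}

\begin{lem}\label{lem: necessity}
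Let $1<s\le\infty$. If $(u,v)$ satisfies the conclusion of Lemma~\ref{lem: model}, then $(u,v)\in\W_q^{\rho,\theta}$ for $q=1$ and for every $1<q<s'$.
\end{lem}

\begin{proof}
By \eqref{eq: fubini}, a leaf satisfying \eqref{eq: W} exists as soon as
\begin{equation}\label{eq: average}
\sum_{Q\in\TT}\lambda_Q|Q|\av{u\X_{Z_Q}}_{q,Q}\le C\psi(Q_0)^\theta m_u(\TT).
\end{equation}
Let $0<\varepsilon\le1$ and take sets $E_Q\subseteq Z_Q$ with $|E_Q|\le\varepsilon|Q|$. The functions $a_Q=\varepsilon^{-1/s}\X_{E_Q}$ are $s$-admissible. Since $\lambda_Q\le v<4\lambda_Q$ on $E_Q$, \eqref{eq: test} with $t=4\varepsilon^{1/s}$ yields
\[
\sum_Q\lambda_Qu(E_Q)\le C\varepsilon^{1/s}\psi(Q_0)^\theta m_u(\TT).
\]
For $\varepsilon=1$ and $E_Q=Z_Q$ this is \eqref{eq: average} with $q=1$.

For $1<q<s'$, let $g_Q$ be the decreasing rearrangement of $u\X_{Z_Q}$ with respect to $dx/|Q|$. The supremum of $u(E_Q)$ over the allowed sets is $|Q|\int_0^\varepsilon g_Q\ge\varepsilon|Q|g_Q(\varepsilon)$. Thus
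\[
\sum_Q\lambda_Q|Q|\,g_Q(\varepsilon)\le C\varepsilon^{-1/s'}\psi(Q_0)^\theta m_u(\TT).
\]
On the other hand, $\av{u\X_{Z_Q}}_{q,Q}=\|g_Q\|_{L^q(0,1)}\le\sum_{j\ge1}2^{-j/q}g_Q(2^{-j})$. Since $1/q>1/s'$, we can sum over $j$ to obtain \eqref{eq: average}.
\end{proof}

We can now prove the theorems stated in \S~\ref{sec: intro}.

\begin{proof}[Proof of Theorem~\ref{thm: M}]
Assume that $M^{\rho,\sigma}$ satisfies the mixed inequality. For a cascade with root $Q_0$ and $\infty$-admissible functions, \eqref{eq: psi} and \eqref{eq: testfunction} give
\[
\sum_Q\lambda_Qa_Q\le C\psi(Q_0)^{(N_0+1)\sigma}M^{\rho,\sigma}f_\eta.
\]
So \eqref{eq: test} holds with $s=\infty$, and $(u,v)\in\W_1^\rho$ by Lemma~\ref{lem: necessity}.

Conversely, let $(u,v)\in\W_1^{\rho,\theta}$. We check the hypotheses of Lemma~\ref{lem: localization} with $s=\infty$. Let $f$ vanish outside $Q_j$, put $S=\kappa Q_j$, and take the cubes $S_i$ of Lemma~\ref{lem: grids}. They satisfy $\psi(S_i)\le C$. If $x\in S$ and $M^{\rho,\sigma}f(x)>6^dv(x)$, that lemma gives $i$ and $Q'\in\mathscr D(S_i)$ with $x\in Q'$ and $\av f_{Q'}>v(x)$. By (P2), $x\in\Omega(f,S_i)$. Hence \eqref{eq: local} follows from Corollary~\ref{cor: Omega}, applied to $6^df$.

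Next, let $x\in D_{j,k}$ with $k\ge1$, and let $Q\ni x$ be a cube that meets $Q_j$. By \eqref{eq: ring}, $r_Q\ge2^k\rho(x_j)$, and so $x_j\in\kappa Q$. Then \eqref{eq: psi} gives $2^k\le C\psi(Q)^{N_0+1}$, and consequently
\[
M^{\rho,\sigma}f(x)\le C2^{-k\sigma/(N_0+1)}|2^k\kappa Q_j|^{-1}\|f\|_1.
\]
This is \eqref{eq: global}, provided that $\sigma>(N_0+1)(N_1+\theta+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: T}]
Part (b) is the combination of Lemmas~\ref{lem: model} and~\ref{lem: necessity}, and the last assertion follows from (a) and (b). To prove (a) we may assume that $s<\infty$, by Remark~\ref{rem: infinity}. We use Lemma~\ref{lem: localization}. Estimate \eqref{eq: global} holds for every $N$, by Minkowski's inequality, \eqref{eq: ring}, and \eqref{eq: size} with $x_0=x_j$. So we only have to prove \eqref{eq: local}.

Let $f$ be bounded and vanish outside $Q_j$, and assume that $I=\int|f|u<\infty$. Let $S=\kappa Q_j$, let $S_i$ be as in Lemma~\ref{lem: grids}, and put $\Omega=\bigcup_i\Omega(f,S_i)$. By Corollary~\ref{cor: Omega}, $uv(\Omega)\le CI$. It is then enough to show that $uv(E)\le CI$, uniformly in $n$, where
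\[
E=\{x\in S\setminus\Omega:|Tf(x)|>v(x),\ u(x)\le n,\ v(x)\le n\}.
\]
Fix $s'<p<q$ and define $0<\gamma<1$ by $1/p=\gamma+(1-\gamma)/q$. Since $E$ does not meet $\Omega$, for each $P\in\PP(f,S_i)$ the set $E\cap P$ is covered by the sets $W_{P,l}$ with $l\ge3$. Write $g_{P,l}=u\X_{E\cap W_{P,l}}$. Proposition~\ref{prop: domination} with $g=u\X_E$ gives
\[
uv(E)\le\int_E|Tf|\,u\le C\sum_i\sum_{l\ge3}\sum_{P\in\PP(f,S_i)}|P|\av f_P\av{g_{P,l}}_{p,P}.
\]
Fix $i$ and $l$. The sets $W_{P,l}$ are disjoint and $\av f_P\le2^{-l}v$ on $W_{P,l}$, so
\[
\sum_P|P|\av f_P\av{g_{P,l}}_P=\sum_P\av f_P\,u(E\cap W_{P,l})\le2^{-l}uv(E).
\]
By Proposition~\ref{prop: key} we also have
\[
\sum_P|P|\av f_P\av{g_{P,l}}_{q,P}\le CI.
\]
We combine these two bounds using $\av{g_{P,l}}_{p,P}\le\av{g_{P,l}}_P^\gamma\av{g_{P,l}}_{q,P}^{1-\gamma}$ and H\"older's inequality for the sum over $P$. The result is
\[
uv(E)\le C\sum_{l\ge3}\big(2^{-l}uv(E)\big)^\gamma I^{1-\gamma}\le C\,uv(E)^\gamma I^{1-\gamma}.
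\]
As $uv(E)$ is finite, we conclude that $uv(E)\le CI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: classes}]
(a) There is $r>s'$ such that $u^r\in A_1^\rho$. Fix $s'<q<r$ and let $1/m=1/q-1/r$. If $L\subseteq Q$ belong to a cascade with root $Q_0$, H\"older's inequality and \eqref{eq: psi} give, for some $\theta$,
\[
\av{u\X_{Z_Q}}_{q,Q}\le\av u_{r,Q}\av{\X_{Z_Q}}_{m,Q}\le C\psi(Q_0)^\theta\big(\inf_Lu\big)\av{\X_{Z_Q}}_{m,Q}.
\]
Taking the leaf provided by the condition $(1,v)\in\W_m^\rho$, we see that $(u,v)\in\W_q^\rho$. Now Theorem~\ref{thm: T} applies. The inclusion $A_\infty^\rho\subseteq\mathcal V^\rho$ is contained in Proposition~\ref{prop: examples}.

(b) Operators of $(s,1)$ type are of $(s,\delta)$ type. Hence Theorem~\ref{thm: T} with $v=1$ shows that $u^q\in A_1^\rho$ for $q=1$ and for $1<q<s'$. This settles the case $s=\infty$. If $s<\infty$, it follows from Jensen's inequality that $v=u^{s'-1}\in A_1^\rho$. So \eqref{eq: test} holds for this pair, for which $uv=v^s=u^{s'}$.

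Given a cube $Q$ and a large $n$, let $E=Q\cap\{u\le n\}$ and $b=\av{v\X_E}_{s,Q}$. We apply \eqref{eq: test} to the cascade $\{Q\}$ with $\lambda_Q=1$, $a_Q=v\X_E/b$ and $t=2b$, and get
\[
b^s|Q|=uv(E)\le C\,b\,\psi(Q)^\theta|Q|\inf_Qu.
\]
Since $b^{s-1}=\av{u\X_E}_{s',Q}$, letting $n\to\infty$ we obtain $u^{s'}\in A_1^\rho$.

(c) There is $q$ such that $(1,v)\notin\W_q^\rho$. It suffices to apply part (b) of Theorem~\ref{thm: T} with any $s_1>1$ satisfying $s_1'>q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: endpoint}]
(a) We use three sequences, to be chosen below: integers $n_k\ge0$, numbers $0<\varepsilon_k\le1$, and numbers $1\le\gamma_1\le\gamma_2\le\cdots$. Let $m_0=-2$ and $m_k=m_{k-1}+2+n_k$. Denote by $\operatorname{fr}(x)$ the vector of fractional parts of $x$. Starting from $G_0=[0,1)^d$, define for $k\ge1$
\begin{align*}
G_k&=\big\{x\in G_{k-1}:\operatorname{fr}(2^{m_k}x)\in[0,\tfrac14)^d\big\},\\
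E_k&=\big\{x\in G_{k-1}:\operatorname{fr}(2^{m_k}x)\in[\tfrac12,\tfrac12+\tfrac14\varepsilon_k^{1/d})^d\big\}.
\end{align*}
The set $G_{k-1}$ is a union of dyadic cubes of side $2^{n_k-m_k}$, and $|G_k|=4^{-kd}$. The sets $E_k$ are disjoint and $|E_k|=\varepsilon_k4^{-kd}$. Let $v=\gamma_k4^{kd}$ on $E_k$ and $v=1$ elsewhere, so that $v(E_k)=\gamma_k\varepsilon_k$.

Consider any branch of any cascade. Distinct values of $v$ differ by a factor of at least $4$, so $v$ is constant on each $Z_Q$. We discard the cubes with $Z_Q=\emptyset$ and the cube, if any, for which this constant is $1$. The remaining cubes $P_1\supset\dots\supset P_n$ satisfy $Z_{P_i}=P_i\cap E_{k_i}$ with $k_1<\dots<k_n$. For $i<n$ the cube $P_i$ meets both $E_{k_i}$ and $E_{k_n}\subseteq G_{k_i}$, and hence
\begin{equation}\label{eq: side}
\ell(P_i)\ge2^{-m_{k_i}-2}.
\end{equation}
Every term in \eqref{eq: W} is at most $1$ when $u=1$. Thus $(1,v)\in\W_{s'}^{\rho,0}$ as soon as the sums $\Sigma=\sum_{i<n}(|Z_{P_i}|/|P_i|)^{1/s'}$ are uniformly bounded. We may assume that $n\ge2$.

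\emph{The case $s<\infty$.} Take $n_k=0$, $\varepsilon_k=k^{-s'}$ and $\gamma_k=\varepsilon_k^{-1/s}=k^{s'-1}$. Then $G_k=[0,4^{-k})^d$ and $v(E_k)=1/k$. Let $J=k_{n-1}$. By \eqref{eq: side}, $|P_{n-1}|\ge4^{-Jd}$. Therefore, for $i<n$,
\[
\lambda_{P_i}|P_i|\ge\lambda_{P_{n-1}}|P_{n-1}|\ge\gamma_J/4,\qquad\lambda_{P_i}|Z_{P_i}|\le v(E_{k_i})=1/k_i.
\]
It follows that $\Sigma\le CJ^{-1/s}\sum_{k\le J}k^{-1/s'}\le C$.

On the other hand, for each $H$ the cubes $G_{k-1}$, $1\le k\le H$, with densities $4^{kd}$ form a cascade, and the functions $\gamma_k\X_{E_k}$ are $s$-admissible for it. If \eqref{eq: test} held for $(1,v)$, taking $t=2$ would give $\sum_{k\le H}1/k\le C$ for every $H$. By Lemma~\ref{lem: model}, some SCZO of $(s,1)$ type does not satisfy the mixed inequality.

\emph{The case $s=\infty$.} Take $\gamma_k=1$, $\varepsilon_k=k^{-1}(1+\log k)^{-2}$ and $n_k=\lceil(1+\log k)^2\rceil$. The set $E_k$ is contained in a set of period $2^{-m_k}$ and density $4^{-d}\varepsilon_k$. So \eqref{eq: side} gives $\Sigma\le C\sum_k\varepsilon_k<\infty$.

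For $x\in E_k$ let $\mathcal Q(x)$ consist of the $n_k+1$ dyadic cubes $Q\ni x$ with $2^{-m_k}\le\ell(Q)\le2^{n_k-m_k}$. For the other points let $\mathcal Q(x)=\emptyset$. With $\phi_Q$ as in the proof of Lemma~\ref{lem: model}, define
\[
Tf(x)=\sum_{Q\in\mathcal Q(x)}\frac1{|Q|}\int f\phi_Q.
\]
For each $x$ there is at most one cube of each size, and only those with $\ell(Q)\ge c|x-y|$ contribute to \eqref{eq: pointwise}. Since the kernel has compact support, summing geometric series gives \eqref{eq: pointwise} with $\delta=1$. If $P\subseteq G_{k-1}$ is dyadic with side $2^{-m_k}$, then $|Tf|\le Cn_k\inf_PMf$ on $P\cap E_k$, and $|P\cap E_k|\le\varepsilon_k|P\setminus G_k|$. As $\sup_kn_k^p\varepsilon_k<\infty$, we get for $1<p<\infty$
\[
\|Tf\|_p^p\le C\sum_kn_k^p\varepsilon_k\int_{G_{k-1}\setminus G_k}(Mf)^p\le C\|f\|_p^p.
\]
So $T$ is a SCZO of $(\infty,1)$ type.

The function $f=4^{Hd}\X_{G_H}$ has integral $1$. If $k\le H$ and $x\in E_k$, its mean on each cube of $\mathcal Q(x)$ is $4^{(k-1)d}$. Thus $Tf>4^{-d}n_Jv$ on $E_k$ for $J\le k\le H$. Letting $H\to\infty$, the mixed inequality would imply
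\[
\frac1{1+\log J}\le\sum_{k\ge J}\varepsilon_k\le\frac C{n_J}\le\frac C{(1+\log J)^2}
\]
for every $J$, which is false.

(b) Let $u=|x|^{-d/s'}$. The pair $(u,1)$ is not in $\W_{s'}^\rho$, because $u^{s'}$ is not locally integrable. Let $T$ be of $(s,\delta)$ type and $f\in L_c^\infty$. Put $\Gamma_k=\{2^k\le|x|<2^{k+1}\}$ and $f_k=f\X_{\Gamma_k}$, so that $I=\int|f|u$ is comparable to $\sum_k2^{-kd/s'}\|f_k\|_1$. We have $|Tf|\le h_1+h_2+h_3$, where on $\Gamma_j$
\[
h_1=\sum_{|k-j|\le2}|Tf_k|,\qquad h_2=\sum_{k\le j-3}|Tf_k|,\qquad h_3=\sum_{k\ge j+3}|Tf_k|.
\]
By Theorem~\ref{thm: classes}, $T$ is of unweighted weak $(1,1)$ type. Since $u$ is essentially constant on each $\Gamma_j$, this gives $u(\{h_1>1/3\})\le CI$.

Summing \eqref{eq: size} with $x_0=y$ over dyadic annuli, the $L^s$ norm of $K(\cdot,y)$ on $\{|x-y|>R\}$ is at most $CR^{-d/s'}$. If $x\in\Gamma_j$, $y\in\Gamma_k$ and $|j-k|\ge3$, then $|x-y|>2^{\max\{j,k\}-1}$. Since $\|u\|_{L^{s'}(\Gamma_j)}$ does not depend on $j$, we obtain
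\[
\int h_2u\le C\sum_k\sum_{j\ge k+3}2^{-jd/s'}\|f_k\|_1\le CI,\qquad\|h_3\|_s\le C\sum_k2^{-kd/s'}\|f_k\|_1\le CI.
\]
Finally, $u$ is radially decreasing, so $u(E)\le C|E|^{1/s}$ for every measurable set $E$. By Chebyshev's inequality, both $u(\{h_2>1/3\})$ and $u(\{h_3>1/3\})$ are at most $CI$. This proves \eqref{eq: mixed2}.
\end{proof}

\section{Application: Schr\"odinger type singular integrals}\label{sec: application}

Let $d\ge3$ and $\mathcal L=-\Delta+V$, where $V\ge0$ is not identically zero. We assume that $V\in\mathrm{RH}_\nu$ for some $d/2<\nu<\infty$, that is, $\av V_{\nu,Q}\le C\av V_Q$ for all cubes. Z. Shen proved in \cite{Shen} that
\[
\rho(x)=\sup\Big\{r>0:r^{2-d}\int_{B(x,r)}V\le1\Big\}
\]
satisfies \eqref{eq: rho}. The next proposition collects results from \cite{Shen} and \cite{BHQ}, as summarized in \cite[\S~4]{BPQ}.

\begin{prop}\label{prop: list}
Each of the following operators is a SCZO of $(s,\delta)$ type for some $\delta>0$ and the indicated $s$:
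\begin{enumerate}[\rm(a)]
\item $\nabla\mathcal L^{-1/2}$, with $1/s=(1/\nu-1/d)^+$;
\item $\nabla^2\mathcal L^{-1}$, with $s=\nu$;
\item $V^\gamma\mathcal L^{-\gamma}$ for $0<\gamma<d/2$, with $s=\nu/\gamma$;
\item $V^{\gamma-1/2}\nabla\mathcal L^{-\gamma}$ for $1/2<\gamma\le1$, with $1/s=(1/\nu-1/d)^++(2\gamma-1)/(2\nu)$.
\end{enumerate}
\end{prop}

Combining it with Theorems~\ref{thm: T} and~\ref{thm: classes} and Proposition~\ref{prop: examples}, we obtain the following result.

\begin{thm}\label{thm: application}
Let $T$ and $s$ be as in any item of Proposition~\ref{prop: list}. If $(u,v)\in\W_q^\rho$ for some $q>s'$, then
\[
uv\left(\left\{x\in\RR^d:\frac{|T(fv)(x)|}{v(x)}>t\right\}\right)\le\frac Ct\int_{\RR^d}|f|uv
\]
for every $t>0$ and every $f$ with $fv\in L_c^\infty$. In particular, this holds when $u^{s'}\in A_1^\rho$ and $v\in A_\infty^{\rho,\mathrm{loc}}$.
\end{thm}

For instance, one may take $u=|x|^{-a}$ with $0\le a<d/s'$ and $v=|x|^{-\beta}$ with any real $\beta\ne d$. When $a+\beta\ge d$ the product $uv$ is not locally integrable, so these pairs lie outside the scope of \cite{BPQ}. For the Hermite operator, where $V=|x|^2$ and $\rho(x)\simeq(1+|x|)^{-1}$, the weights $v=e^{c|x|^2}$ with $c\in\RR$ are also allowed, since they are essentially constant on subcritical cubes.

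\end{document}
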